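\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\MM}{\mathbf M}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\title[Small isoperimetric cycles in higher codimension]
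{Small isoperimetric cycles and constant mean curvature spheres
in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzeo, Pacard and Zolotareva constructed small constant mean curvature
spheres of arbitrary codimension near the nondegenerate critical points of
the partial scalar curvature. We prove that, for every metric and below an
optimal volume threshold, their method produces all solutions of large mean
curvature, even when singular solutions are allowed. We then solve the
isoperimetric problem for small filling volume in every codimension: the
minimizing integral cycles are smooth spheres of this type, and they
concentrate at the maxima of the partial scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

The classical isoperimetric problem asks for a hypersurface of least area
enclosing a given volume. A cycle of higher codimension encloses nothing, but
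following Almgren \cite{Alm} one can prescribe instead the least volume of a
chain which it bounds. Let $(M^{m+1},g)$ be a closed Riemannian manifold, let
$1\le k\le m$, and write $\MM$ for mass. For an integral $k$-current $T$ which
is a boundary, and for $v>0$, set
\[
\Fill(T)=\inf\{\MM(Z):\ \del Z=T\},\qquad
I_k(v)=\inf\{\MM(T):\ \Fill(T)=v\},
\]
where $Z$ ranges over integral currents in $M$. We call $T$
\emph{isoperimetric} if it attains the second infimum. The formal
Euler--Lagrange equation involves a $k$-dimensional submanifold $K$ and a
$(k+1)$-dimensional submanifold $Q$:
\begin{equation}\label{cmc}
\del Q=K,\qquad H_Q=0,\qquad H_K=h\,n .
\end{equation}
Here $H$ is the mean curvature vector, $n$ is the inward unit conormal of $Q$,
and $h$ is a constant.

Mazzeo, Pacard and Zolotareva \cite{MPZ} take \eqref{cmc} as the definition of
constant mean curvature (CMC) in higher codimension. Extending work of Ye
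\cite{Ye} and of Pacard and Xu \cite{PX} on hypersurfaces, they construct small
nearly round solutions near the nondegenerate critical points of a curvature
function, and more generally at the critical points of a reduced energy. These
are existence theorems. They do not say whether there are other small
solutions, or whether any of these spheres is isoperimetric.

Much more is known when $k=m$. Small isoperimetric regions are nearly round
\cite{MJ}, they belong to a finite dimensional family \cite{Nar}, and their
position and area are governed by the scalar curvature \cite{Dru,Nar}; see also
\cite{Lau} for the location of small CMC spheres in $3$-manifolds. When $k<m$,
the isoperimetric cycles of Euclidean space are the round spheres \cite{Alm},
and this has a quantitative version \cite{BDF}. The Euclidean filling
inequality was extended to nonpositive curvature by Schulze \cite{Sch} for
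$k=2$, and recently in all dimensions by OpenAI \cite{OAI}, with the equality
case due to Lytchak \cite{Lyt}. These results do not describe the minimizers in
a general manifold. There, Morgan and Salavessa \cite[\S3.2]{MS} leave open even
regularity on a dense open set. The difficulty is that $\Fill$ need not be
differentiable.

In this paper we classify the small solutions of \eqref{cmc} and identify the
small isoperimetric cycles among them, in every codimension and with no
assumption on the metric.

Let $G=G_{k+1}(TM)$ be the bundle of unoriented tangent $(k+1)$-planes. The
curvature function of \cite{MPZ} is the partial scalar curvature
\[
\calR_{k+1}(\Pi)=\sum_{i\ne j}\sec(E_i,E_j),\qquad \Pi\in G,
\]
where $E_1,\dots,E_{k+1}$ is an orthonormal basis of $\Pi$. Let $B$ be the
closed unit ball of $\RR^{k+1}\subset\RR^{m+1}$ and $S=\del B$, and put
$\omega=\Vol(B)$ and $\sigma=\Vol(S)=(k+1)\omega$.

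We allow weak solutions of \eqref{cmc}, which we call \emph{CMC pairs}
(Definition~\ref{def:pair}). In these, $K$ and $Q$ are integral varifolds, so
they may be singular, disconnected, nonorientable or of higher multiplicity.
Define a constant, depending only on $k$ and $m$, by
\[
\Theta=\inf\ \MM(K)/\sigma ,
\]
where the infimum is over the CMC pairs $(K,Q)$ in $\RR^{m+1}$ with $h=k$ which
are not congruent to $(S,B)$. Our first result is the following.

\begin{theorem}\label{T1}
We have $1<\Theta\le2$. For every closed $(M^{m+1},g)$ there are a constant
$v_0>0$ and, for all small $\e>0$, a smooth function $\Psi_\e$ on $G$ and
embedded minimal balls $Q_\e(\Pi)$, $\Pi\in G$, with boundaries $K_\e(\Pi)$,
which have the following properties.
\begin{itemize}
\item[(i)] $\|\Psi_\e-\calR_{k+1}\|_{\calC^\ell(G)}\le C_\ell\,\e^2$ for every
$\ell$. In normal coordinates dilated by $1/\e$, the ball $Q_\e(\Pi)$ is within
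$C\e^2$ of the unit ball of $\Pi$ in $\calC^{2,\alpha}$.
\item[(ii)] Let $1<\Lambda<\Theta$, and let $\calS(\e,\Lambda)$ be the set of
all CMC pairs $(K,Q)$ in $M$ with
\[
h=k/\e,\qquad \MM(K)\le\Lambda\,\sigma\e^k,\qquad \MM(Q)\le v_0 .
\]
If $\e$ is small enough, depending on $\Lambda$, then
$\Pi\mapsto(K_\e(\Pi),Q_\e(\Pi))$ is a bijection from the set of critical
points of $\Psi_\e$ onto $\calS(\e,\Lambda)$. All pairs in $\calS(\e,\Lambda)$
are smooth, embedded and of multiplicity one.
\end{itemize}
\end{theorem}

That critical points of $\Psi_\e$ give solutions is Theorem~1.2 of \cite{MPZ}.
What is new is that every solution arises in this way, exactly once. We do not
compute $\Theta$, but it is the best possible threshold, since by its definition
(ii) fails in a flat torus when $\Lambda>\Theta$. Some bound on $\MM(Q)$ is also
needed, because a closed minimal submanifold can be added to $Q$. We obtain the
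following strengthening of Theorem~1.1 of \cite{MPZ}.

\begin{corollary}\label{C1}
Fix $1<\Lambda<\Theta$ and let $\e$ be small.
\begin{itemize}
\item[(i)] The plane $\Pi$ of any element of $\calS(\e,\Lambda)$ satisfies
$|d\calR_{k+1}(\Pi)|\le C\e^2$. Thus solutions concentrate only at critical
points of $\calR_{k+1}$.
\item[(ii)] Each nondegenerate critical point $\Pi_0$ of $\calR_{k+1}$ has a
neighbourhood, independent of $\e$, which contains the plane of exactly one
element of $\calS(\e,\Lambda)$. This plane is within $C\e^2$ of $\Pi_0$.
\item[(iii)] The cardinality of $\calS(\e,\Lambda)$ is at least the
Lusternik--Schnirelmann category of $G$. If $\calR_{k+1}$ is a Morse function,
it equals the number of critical points of $\calR_{k+1}$.
\end{itemize}
\end{corollary}

Our second result solves the isoperimetric problem for small volume.

\begin{theorem}\label{T2}
Let $v=\omega r^{k+1}$ be small enough. Then $I_k(v)$ is attained. Every
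minimizer is one of the smooth CMC spheres $K_\e(\Pi)$ of Theorem~\ref{T1},
oriented and with multiplicity one, and $Q_\e(\Pi)$ is its only filling of least
mass. Moreover $|\e-r|\le Cr^3$,
$\calR_{k+1}(\Pi)\ge\max_G\calR_{k+1}-Cr^2$, and
\begin{equation}\label{profile}
I_k(v)=\sigma r^k\Big(1-\frac{\max_G\calR_{k+1}}{2(k+1)(k+3)}\,r^2
+\calO(r^4)\Big).
\end{equation}
If $\calR_{k+1}$ has a single maximum point and this point is nondegenerate,
then the minimizer is unique up to orientation.
\end{theorem}

This extends Druet's local isoperimetric inequality \cite{Dru} to every
codimension, and it determines the small minimizers exactly in some model
spaces. Let $J_\kappa(v)$ be the area of the boundary of a ball of volume $v$ in
the simply connected $(k+1)$-dimensional space of constant curvature $\kappa$.

\begin{corollary}\label{C2}
\begin{itemize}
\item[(i)] If $\max_G\calR_{k+1}<k(k+1)\kappa$, then
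$\MM(T)>J_\kappa(\Fill(T))$ for every nonzero integral $k$-cycle $T$ of small
enough mass. If $\max_G\calR_{k+1}>k(k+1)\kappa$, the reverse inequality holds
for some cycles of arbitrarily small mass.
\item[(ii)] If $M$ has constant curvature, the isoperimetric cycles of small
filling volume are exactly the boundaries of the small totally geodesic round
balls.
\item[(iii)] Let $M=\CP^q$, with holomorphic sectional curvature $4$, and let
$k=2d-1$. The isoperimetric cycles of small filling volume are exactly the small
geodesic spheres of the linear subspaces $\CP^d$, and
$I_k(\omega r^{k+1})=\sigma r^k\sqrt{1-r^2}$ for small $r$.
\end{itemize}
\end{corollary}

The finite dimensional reduction which we use is that of \cite{PX,MPZ}. The plan
of showing first that minimizers are nearly round, and then locating them by a
reduction, is that of \cite{MJ,Nar}. The idea of bounding the mean curvature of
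an extremal cycle by comparing fillings is Almgren's. The main step here is a
regularity and uniqueness theorem for pairs $(K,Q)$ which satisfy only two first
variation inequalities. It shows that a small isoperimetric cycle has just one
minimal filling, and this is what allows us to differentiate $\Fill$ and to
derive \eqref{cmc}.

The paper is organized as follows. Section~2 defines weak solutions, states the
results which we quote, and computes the linearized problem at the round sphere.
Section~3 carries out the reduction, in a form which includes the uniqueness
statements we need. Section~4 contains the regularity theorem and the proof of
Theorem~\ref{T1}, and Section~5 treats the isoperimetric problem. Two
calculations are postponed to the appendices, and we end with some examples and
questions.

\section{Preliminaries}

This section fixes notation and collects our tools. Points of
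$\RR^{m+1}=\RR^{k+1}\times\RR^{m-k}$ are written $z=(x,y)$, and points of $S$
are written $\theta$. When $k=m$, all $\RR^{m-k}$-valued quantities are absent.
We fix $\alpha\in(0,1)$.

\subsection{Weak solutions}
A varifold $V$ has weight measure $\|V\|$ and first variation
$\delta V(X)=\int\dv_PX\,dV(z,P)$, where $X$ is a $\calC^1$ vector field. We use
the same letter for a submanifold or an integral current and for its associated
varifold. If $Q$ is a compact $\calC^2$ submanifold with boundary $K$, then
\begin{equation}\label{first}
\delta K(X)=-\int_Kg(H_K,X),\qquad
\delta Q(X)=-\int_Qg(H_Q,X)-\int_Kg(n,X).
\end{equation}

\begin{definition}\label{def:pair}
Let $h>0$. Let $K$ and $Q$ be nonzero, compactly supported integral varifolds of
dimensions $k$ and $k+1$. The pair $(K,Q)$ is \emph{$h$-admissible} if, for all
$X$,
\begin{equation}\label{adm}
|\delta K(X)|\le h\int|X|\,d\|K\|,\qquad |\delta Q(X)|\le\int|X|\,d\|K\| .
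\end{equation}
It is a \emph{CMC pair} with mean curvature $h$ if in addition
$\delta K=h\,\delta Q$.
\end{definition}

By \eqref{first}, a compact submanifold and its boundary form a CMC pair if and
only if \eqref{cmc} holds. The second inequality in \eqref{adm} is a version of
the strong stationarity of \cite{EWW}.

\subsection{Results from geometric measure theory}
We use the constancy theorems and the convex hull property of stationary
varifolds \cite{Sim}, together with the following five results. In (A)--(D),
varifolds are integral and lie in $\RR^N$, and $|H|\le h$ means that
$|\delta V(X)|\le h\int|X|\,d\|V\|$.

\smallskip
\noindent(A) \emph{Monotonicity and compactness} \cite{Al1,Sim}. If a
$d$-varifold $V$ has $|H|\le h$ in $B_\rho(z)$ and $z\in\spt V$, then
$\|V\|(B_\rho(z))\ge e^{-h\rho}\Vol(B^d)\rho^d$. A sequence with bounded
supports, masses and total first variations has a subsequence which converges to
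an integral varifold.

\smallskip
\noindent(B) \emph{Almgren's characterization of spheres} \cite{Alm}; see also
\cite{San}. A nonzero compactly supported $k$-varifold with $|H|\le h$ has mass
at least $\sigma(k/h)^k$. Equality holds only for a round $k$-sphere of radius
$k/h$ with multiplicity one.

\smallskip
\noindent(C) \emph{Interior regularity} \cite{Al1,Sim}. Suppose that, in an open
set, varifolds $V_j$ with $|H|\le h$ converge to a smooth submanifold $\Sigma$
with multiplicity one. Then locally, for large $j$, $V_j$ is the multiplicity
one graph of a normal section of $\Sigma$ which tends to $0$ in
$\calC^{1,\beta}$ for every $\beta<1$.

\smallskip
\noindent(D) \emph{Boundary regularity} (Allard \cite{Al2}; for boundaries of
this class, Bourni \cite[Theorem~4.4]{Bou}). Given $2\le d<N$, there are
$\eta,\gamma,\beta_0\in(0,1)$ and $C$ with the following property. Let
$\Sigma\ni0$ be a $(d-1)$-dimensional submanifold which in $B_4(0)$ is a graph
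over $T_0\Sigma$ with $\calC^{1,1/2}$ norm at most $\eta$. Let $V$ be a
$d$-varifold with $0\in\spt V$ and
$\|V\|(B_1(0))\le(\frac12+\eta)\Vol(B^d)$. Assume that
$|\delta V(X)|\le\eta\int|X|\,d\|V\|$ for all $X\in\calC^1_c(B_1(0))$ which
vanish on $\Sigma$. Then, in $B_\gamma(0)$, $\spt V$ is a submanifold with
boundary $\Sigma$, and it is a graph over a domain in a $d$-plane with
$\calC^{1,\beta_0}$ norm at most $C$.

\smallskip
\noindent(E) \emph{Integral currents} \cite{FF}. A sequence of integral currents
in $M$ with bounded masses and boundary masses has a subsequence which converges
in the flat norm, and mass is lower semicontinuous. An integral $k$-cycle $T$ of
small enough mass is a boundary, and $\Fill(T)\le C\,\MM(T)^{(k+1)/k}$.

\smallskip
By (E), the infimum defining $\Fill$ is attained. Also, $\Fill$ is continuous
under flat convergence of cycles. Indeed, if $T_j-T=T_j'+\del Z_j$ with
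$\MM(T'_j)+\MM(Z_j)\to0$, then $T_j'$ is a cycle of small mass, so
$\Fill(T_j-T)\to0$.

\subsection{Rescaling}
Let $\calF$ be the compact bundle of frames, that is, of linear isometries
$b:\RR^{m+1}\to T_pM$. The map $b\mapsto\Pi(b)=b(\RR^{k+1})$ identifies $G$ with
$\calF/\Gamma$, where $\Gamma=O(k+1)\times O(m-k)$. Put
\[
F_{\e,b}(z)=\exp_p(\e\,bz),\qquad g_{\e,b}=\e^{-2}F_{\e,b}^*g .
\]
The coefficients of $g_{\e,b}$ at $z$ are those of $g$, in normal coordinates,
at $\e z$. Hence on any fixed ball $g_{\e,b}$ extends smoothly to all $\e$ near
$0$, of either sign, and
\begin{equation}\label{metric}
g_{\e,b}=|dz|^2+\calO(\e^2),\qquad g_{-\e,b}=g_{\e,-b}.
\end{equation}
To view an object \emph{in the chart $(\e,b)$} means to pull it back by
$F_{\e,b}$ and to measure it with $g_{\e,b}$. A $k/\e$-admissible pair then
becomes $k$-admissible.

Fix an isometric embedding $M\subset\RR^N$. The map $\e^{-1}(F_{\e,b}-p)$ embeds
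$g_{\e,b}$ isometrically in $\RR^N$, and differs from the linear isometry $b$ by
$\calO(\e)$ in $\calC^\infty_{\rm loc}$. This embedding adds to the first
variation of a varifold $V$ a term bounded by $C\e\|V\|$. We apply (A)--(D) in
charts by means of it.

We also need to compare charts. Given $a\in\RR^{m+1}$ and $U\in O(m+1)$, let
$b'$ be the parallel transport of $bU$ along $s\mapsto F_{\e,b}(sa)$,
$0\le s\le1$. Then $F_{\e,b}^{-1}F_{\e,b'}(z)=\e^{-1}\Xi_b(\e a,\e Uz)$ for a
smooth map $\Xi_b$ with $\Xi_b(a,0)=a$ and $\Xi_b(0,z)=z$. Therefore
\begin{equation}\label{trans}
F_{\e,b}^{-1}\circ F_{\e,b'}(z)=a+Uz+\calO(\e),
\end{equation}
with all derivatives in $(a,U,z)$, on bounded sets and uniformly in $b$. When
$U=e^A$, with $A$ a skew matrix interchanging $\RR^{k+1}$ and $\RR^{m-k}$, we
write $\xi=(a,A)$ and $b'=b^\xi$. For $\e>0$, the map $\xi\mapsto\Pi(b^\xi)\in G$
is a local diffeomorphism at $\xi=0$.

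\subsection{The linearization at the round sphere}
Let
\begin{align*}
\calX&=\calC^{2,\alpha}(S)\times\calC^{2,\alpha}(B,\RR^{m-k}),\\
\calY&=\calC^{0,\alpha}(S)\times\calC^{0,\alpha}(S,\RR^{m-k})
\times\calC^{0,\alpha}(B,\RR^{m-k}).
\end{align*}
Fix a smooth function $\chi$ on $[0,1]$ equal to $0$ near $0$ and to $1$ near
$1$. For $u=(\phi,w)$ small in $\calC^1$, define
\[
f_u(x)=\big(x+\chi(|x|)\,\phi(x/|x|)\,x,\ w(x)\big),\qquad
Q_u=f_u(B),\qquad K_u=f_u(S).
\]
Thus $K_u$ is the normal graph over $S$ of $u|_S=(\phi,w|_S)$, and $Q_u$ is a
graph over the star-shaped domain with radial function $1+\phi$. Every embedded
ball $\calC^1$-close to $B$ is $Q_u$ for a unique small $u$. Consider the energy
\[
E(\e,b,u)=\Vol_{g_{\e,b}}(K_u)-k\Vol_{g_{\e,b}}(Q_u).
\]
Compute its differential by \eqref{first}, and integrate along rays the interior
term containing $\dot\phi$. The result has the form
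\[
D_uE\,(\dot\phi,\dot w)=\int_S(\calN_1\,\dot\phi+\calN_2\cdot\dot w)
+\int_B\calN_3\cdot\dot w ,
\]
where $\calN=(\calN_1,\calN_2,\calN_3)$ is a smooth $\calY$-valued function of
$(\e,b,u)$, for $\e$ and $u\in\calX$ small. Since $\{0\}\times\RR^{m-k}$ is
complementary to $TQ_u$, the equation $\calN_3=0$ says that $Q_u$ is minimal.
Likewise, $\calN=0$ is equivalent to \eqref{cmc} with $h=k$.

At $\e=0$ we have, up to terms of third order in $u$,
\begin{align*}
\Vol(K_u)&=\int_S\Big((1+\phi)^k+\tfrac12|\nabla^S\phi|^2
+\tfrac12|\nabla^Sw|^2\Big),\\
\Vol(Q_u)&=\frac1{k+1}\int_S(1+\phi)^{k+1}+\frac12\int_B|Dw|^2 .
\end{align*}
Hence $\calN(0,b,0)=0$, the Hessian of $E(0,b,\cdot)$ at $0$ is
\[
\int_S\big(|\nabla^S\phi|^2-k\phi^2+|\nabla^Sw|^2\big)-k\int_B|Dw|^2,
\]
and $L=D_u\calN(0,b,0)$ is given by
\[
L(\phi,w)=\big(-\Delta_S\phi-k\phi,\ -\Delta_Sw-k\,\del_\nu w,\ k\,\Delta w\big),
\]
where $\del_\nu$ is the outward radial derivative.

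For $\xi=(a,A)$ with $a=(a',a'')\in\RR^{k+1}\times\RR^{m-k}$, put
\[
\zeta_\xi=(a'\cdot\theta,\ a''+Ax)\in\calX .
\]
Let $\calK$ be the space of all $\zeta_\xi$. On $S$, $\zeta_\xi$ is the normal
part of the Killing field $a+Az$. The form
$(u,u')_S=\int_S(\phi\phi'+w\cdot w')$ is positive definite on $\calK$, and we
let $\calX_0$ be the orthogonal complement of $\calK$ in $\calX$ for this form.
For $\zeta=(\phi,w)\in\calK$ write $\bar\zeta=(\phi,w|_S,0)\in\calY$.

\begin{lemma}\label{lin}
The kernel of $L$ is $\calK$, and $(u,\zeta)\mapsto Lu-\bar\zeta$ is an
isomorphism from $\calX_0\times\calK$ to $\calY$.
\end{lemma}

\begin{proof}
If $L(\phi,w)=0$, then $\phi$ is linear and $w$ is harmonic. On harmonic
polynomials homogeneous of degree $\ell$, the operator $-\Delta_S-k\del_\nu$
acts by $\ell(\ell+k-1)-k\ell=\ell(\ell-1)$. So $w$ is affine, and
$\ker L=\calK$.

The operator $L$ is a compact perturbation of the isomorphism
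$(\phi,w)\mapsto((1-\Delta_S)\phi,(1-\Delta_S)w|_S,k\Delta w)$. Hence the map in
the statement is Fredholm of index zero. If $Lu=\bar\zeta$, we pair both sides
with $\zeta$ and use the symmetry of the Hessian to get $(\zeta,\zeta)_S=0$.
Thus $\zeta=0$ and $u\in\calK\cap\calX_0=\{0\}$.
\end{proof}

\section{Construction of constant mean curvature spheres}

We now build the family $Q_\e(\Pi)$ and the function $\Psi_\e$. The first two
subsections follow the method of \cite{PX,MPZ}. The third shows that a nearly
round sphere determines its plane $\Pi$.

\subsection{Approximate solutions}

\begin{proposition}\label{red}
There is a neighbourhood of $0$ in $\calX_0\times\calK$ in which, for all small
$|\e|$ and all $b\in\calF$, the equation $\calN(\e,b,u)=\bar\zeta$ has exactly
one solution $(u,\zeta)=(u(\e,b),\zeta(\e,b))$. This solution is smooth in
$(\e,b)$, and it is $\calO(\e^2)$ together with its derivatives in $b$. The ball
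$Q_u$ is minimal for $g_{\e,b}$, and for all continuous
$\dot u=(\dot\phi,\dot w)$ on $S$,
\begin{equation}\label{defect}
-\int_{K_u}g_{\e,b}\big(H_{K_u}-kn,\ (\dot\phi\,\theta,\dot w)\big)
=(\zeta,\dot u)_S .
\end{equation}
\end{proposition}

\begin{proof}
Apply the implicit function theorem, using Lemma~\ref{lin} and the compactness
of $\calF$. By \eqref{metric}, $\del_\e\calN(0,b,0)=0$, so the solution vanishes
to second order at $\e=0$. The last component of $\bar\zeta$ is zero, so $Q_u$
is minimal. Then \eqref{defect} follows from \eqref{first} for smooth $\dot u$,
and by density in general.
\end{proof}

The group $\Gamma$ acts on $\calX_0$, $\calK$ and $\calY$, and the equation is
equivariant. By uniqueness so is its solution. Therefore, with $u=u(\e,b)$,
\[
Q_\e(\Pi)=F_{\e,b}(Q_u),\qquad K_\e(\Pi)=F_{\e,b}(K_u),\qquad
\calE(\e,\Pi)=E(\e,b,u)
\]
depend on $b$ only through $\Pi=\Pi(b)$. Define $\Psi_\e$ by
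\begin{equation}\label{Psi}
\calE(\e,\Pi)=\omega\Big(1-\frac{\e^2}{2(k+3)}\,\Psi_\e(\Pi)\Big).
\end{equation}

\begin{lemma}\label{exp}
The function $\Psi_\e(\Pi)$ extends smoothly across $\e=0$, it is even in $\e$,
and $\Psi_0=\calR_{k+1}$. If $r$ is defined by
$\Vol(Q_\e(\Pi))=\omega r^{k+1}$, then $r/\e$ is a smooth function of $(\e,\Pi)$
equal to $1+\calO(\e^2)$, and
\begin{equation}\label{area}
\Vol(K_\e(\Pi))=\sigma r^k\Big(1-\frac{\calR_{k+1}(\Pi)}{2(k+1)(k+3)}\,r^2
+\calO(r^4)\Big).
\end{equation}
\end{lemma}

The proof is in Appendix 2. This lemma and Proposition~\ref{red} give part (i)
of Theorem~\ref{T1}.

\subsection{The variational argument}

\begin{proposition}\label{crit}
For small $\e>0$, the pair $(K_\e(\Pi),Q_\e(\Pi))$ is CMC with mean curvature
$k/\e$ if and only if $\Pi$ is a critical point of $\Psi_\e$.
\end{proposition}

\begin{proof}
Let $\Pi=\Pi(b)$, $u=u(\e,b)$ and $\zeta=\zeta(\e,b)$. The pair is CMC with mean
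curvature $k/\e$ exactly when $\zeta=0$. In the chart $(\e,b)$, the balls
$Q_\e(\Pi(b^{s\xi}))$ are parametrized by
\[
F_{\e,b}^{-1}\circ F_{\e,b^{s\xi}}\circ f_{u(\e,b^{s\xi})} .
\]
By \eqref{trans} and Proposition~\ref{red}, the velocity of this family at $s=0$
is $a+Ax+\calO(\e|\xi|)$. Along $K_u$, write the velocity as the sum of a vector
tangent to $K_u$ and a vector $(\dot\phi\,\theta,\dot w)$. Then
$(\dot\phi,\dot w)=\zeta_\xi|_S+\calO(\e|\xi|)$. Since $Q_u$ is minimal and
$H_{K_u}-kn$ is normal to $K_u$, \eqref{first} and \eqref{defect} give
\[
\frac{d}{ds}\Big|_{s=0}\calE(\e,\Pi(b^{s\xi}))
=(\zeta,\zeta_\xi)_S+\calO(\e\,|\zeta|\,|\xi|).
\]
If $\zeta=0$, this vanishes for all $\xi$, so $\Pi$ is critical. If $\Pi$ is
critical, choose $\xi$ with $\zeta_\xi=\zeta$. Then $|\zeta|^2\le C\e|\zeta|^2$,
so $\zeta=0$.
\end{proof}

\subsection{The choice of frame}

\begin{lemma}\label{center}
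Let $\e_j\to0$, and suppose that $K_j\subset M$ is, in the chart $(\e_j,b_j)$,
the normal graph over $S$ of a section which tends to $0$ in $\calC^2$. There is
$\rho>0$ such that, for large $j$ and $|\xi|\le\rho$, $K_j$ is in the chart
$(\e_j,b_j^\xi)$ the normal graph of a section $u_j^\xi$. There is exactly one
$\xi_j$ with $|\xi_j|\le\rho$ for which $u_j^{\xi_j}$ is orthogonal to $\calK$,
and $\xi_j\to0$.
\end{lemma}

\begin{proof}
By \eqref{trans}, $K_j$ has in the chart $(\e_j,b_j^\xi)$ a parametrization
which converges to $e^{-A}(\theta-a)$ in $\calC^2$, jointly in $(\xi,\theta)$.
For small $\xi$, its composition with $(x,y)\mapsto x/|x|$ is a diffeomorphism
of $S$. Inverting this diffeomorphism defines $u_j^\xi$, and shows that
$u_j^\xi$ converges in $\calC^1$, jointly in $(\xi,\theta)$, to the section
$u^\xi$ whose graph is $e^{-A}(S-a)$. We have
$u^\xi=-\zeta_\xi|_S+\calO(|\xi|^2)$. So the maps which send $\xi$ to the
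orthogonal projection of $u_j^\xi$ on $\calK$ converge in $\calC^1$ to a map
which vanishes at $0$ and has invertible differential there. The inverse
function theorem gives the result.
\end{proof}

\begin{lemma}\label{inj}
For small $\e>0$, the map $\Pi\mapsto K_\e(\Pi)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $K_{\e_j}(\Pi(b_j))=K_{\e_j}(\Pi(b_j'))$ with $\e_j\to0$ and
$\Pi(b_j)\ne\Pi(b'_j)$. The base points are at distance at most $3\e_j$. So
$b_j'$ is obtained from $b_j$ as in \eqref{trans}, for some $a_j$ and $U_j$ with
$|a_j|\le3$. Along a subsequence the transition maps converge to a rigid motion
$z\mapsto a+Uz$ which preserves $S$. Hence $a=0$ and $U\in\Gamma$. After
multiplying $b_j'$ by an element of $\Gamma$, we therefore have
$b_j'=b_j^{\xi_j}$ with $\xi_j\to0$. Both $u(\e_j,b_j)$ and $u(\e_j,b_j')$ lie
in $\calX_0$, so Lemma~\ref{center} gives $\xi_j=0$, a contradiction.
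\end{proof}

\section{Classification of constant mean curvature pairs}

We next show that there are no other solutions. Most of the argument uses only
the inequalities \eqref{adm}. This will be essential in Section~5, where no
equation is available at the outset.

\subsection{Blow-up}
Let $d_p$ be the distance from $p$. Fix a small $\rho_0>0$, with $4\rho_0$ less
than the injectivity radius. Let $Y_p$ be a smooth vector field, supported in
$B_{4\rho_0}(p)$ and equal to $\frac12\nabla d_p^2$ on $B_{3\rho_0}(p)$. On the
latter ball,
\begin{equation}\label{div}
\dv_PY_p=\dim P+\calO(d_p^2)
\end{equation}
for every tangent plane $P$. We take $\rho_0$ so small that this is at least $1$
when $\dim P=k+1$.

\begin{lemma}\label{conf}
There is $v_0>0$ with the following property. If $(K,Q)$ is admissible,
$\MM(Q)\le v_0$ and $\spt K\subset\overline{B_\rho(p)}$ with $0<\rho<\rho_0$,
then $\spt Q\subset\overline{B_\rho(p)}$ and $\MM(Q)\le\rho\,\MM(K)$.
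\end{lemma}

\begin{proof}
If $p'\in\spt Q$ and $d_p(p')\ge2\rho_0$, then $Q$ is stationary in
$B_{\rho_0}(p')\subset M$, and (A) gives $\MM(Q)\ge c(M,g)>0$. Take $v_0<c$, so
that $\spt Q\subset B_{2\rho_0}(p)$. Let $\psi$ be smooth and nondecreasing,
zero on $[0,\rho]$ and positive on $(\rho,\infty)$. The field $X=\psi(d_p)Y_p$
vanishes on $\spt K$, and $\dv_PX\ge\psi(d_p)$ on $\spt Q$. Hence
$\int\psi(d_p)\,d\|Q\|\le\delta Q(X)=0$, which is the first assertion. Finally,
$\MM(Q)\le\delta Q(Y_p)\le\rho\,\MM(K)$.
\end{proof}

\begin{lemma}\label{blow}
Let $(K_j,Q_j)$ be $k/\e_j$-admissible, with $\e_j\to0$, $\MM(Q_j)\le v_0$ and
$\e_j^{-k}\MM(K_j)\to\lambda\sigma$, where $\lambda<2$. Then $\lambda\ge1$. In
suitable charts $(\e_j,b_j)$ the pairs have uniformly bounded supports, and a
subsequence converges to integral varifolds $(K,Q)$ in $\RR^{m+1}$ which satisfy
\eqref{adm} with $h=k$ and $\MM(K)=\lambda\sigma$. If the $(K_j,Q_j)$ are CMC
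with mean curvature $k/\e_j$, then $(K,Q)$ is CMC with mean curvature $k$.
\end{lemma}

\begin{proof}
In $\RR^N$, the varifold $K_j$ has $|H|\le k/\e_j+C$. So does its restriction to
any nonempty subset of $\spt K_j$ which is open and closed in $\spt K_j$. By
(B), each such restriction has mass at least $(1-o(1))\sigma\e_j^k$. Hence
$\lambda\ge1$ and, since $\lambda<2$, $\spt K_j$ is connected for large $j$.

By (A), every ball of radius $\e_j$ centred on $\spt K_j$ carries mass at least
$c\,\e_j^k$. A disjoint family of such balls thus has bounded cardinality, and
connectedness implies that $\spt K_j$ has diameter at most $C\e_j$. Let $b_j$ be
a frame at a point of $\spt K_j$. By Lemma~\ref{conf} and \eqref{adm}, in the
charts $(\e_j,b_j)$ both $K_j$ and $Q_j$ have bounded supports, masses and first
variations. So (A) provides a limit. The masses converge, and \eqref{adm} passes
to the limit. In the CMC case so does $\delta K_j=k\,\delta Q_j$. Testing the
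limit equation with $X(z)=z$ gives $\MM(K)=(k+1)\MM(Q)$, so $Q\neq0$.
\end{proof}

\subsection{Regularity and uniqueness of the filling}

\begin{proposition}\label{reg}
Let $(K_j,Q_j)$ be $k/\e_j$-admissible, with
\begin{equation}\label{hyp}
\e_j\to0,\qquad\MM(Q_j)\le v_0,\qquad\limsup\e_j^{-k}\MM(K_j)\le\sigma .
\end{equation}
After passing to a subsequence, there are frames $b_j$ such that the following
hold.
\begin{itemize}
\item[(i)] In the chart $(\e_j,b_j)$ we have $(K_j,Q_j)=(K_{u_j},Q_{u_j})$, with
multiplicity one, where $u_j\to0$ in $\calC^{1,\beta}$ for some $\beta>0$.
\item[(ii)] If $(K_j,Q')$ is admissible and $\MM(Q')\le v_0$, then $Q'=Q_j$.
\item[(iii)] If the pairs are CMC with mean curvature $k/\e_j$, then $u_j$ is
smooth and $u_j\to0$ in $\calC^\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the boundaries.} Lemma~\ref{blow} applies with $\lambda=1$. By
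(B), the limit $K$ is a unit sphere with multiplicity one. Changing frames by
\eqref{trans}, we may assume that $K=S$. From now on we work in these charts,
with $g_j=g_{\e_j,b_j}$. By (C), $K_j$ has multiplicity one and is parametrized
by
\[
f_j(\theta)=\big((1+\phi_j(\theta))\,\theta,\ \psi_j(\theta)\big),\qquad
(\phi_j,\psi_j)\to0\ \text{ in }\calC^{1,1/2}(S).
\]

\emph{Step 2: the limit $Q$ is $B$.} The varifold $Q$ has compact support and is
stationary away from $S$. So it is supported in the convex hull $B$ of $S$, and
by the constancy theorem it is an integer multiple of $B$. Taking $X(z)=z$ in
\eqref{adm} gives $(k+1)\MM(Q)\le\sigma$, so the multiple is $0$ or $1$. Note
also that, by (A), every limit of points of $\spt Q_j$ lies in $S\cup\spt Q$.

Suppose that $Q=0$. Then any given neighbourhood of $S$ contains $\spt Q_j$ for
large $j$. Near $S$ consider the $\calC^1$ vector fields
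\[
X_j(x,y)=(x,y)-f_j(x/|x|),
\]
which vanish on $K_j$. They converge in $\calC^1$ to a field whose differential
at $\theta\in S$ is the orthogonal projection onto $(T_\theta S)^\perp$. The
trace of this projection on any $(k+1)$-plane is at least $1$, because
$T_\theta S$ has dimension $k$. Hence $\dv_PX_j\ge\frac12$ on $\spt Q_j$, for
the metric $g_j$ and for large $j$. Now \eqref{adm} gives
$0=\delta Q_j(X_j)\ge\frac12\MM(Q_j)$, which contradicts $Q_j\ne0$. Thus $Q=B$,
and $D_j=\spt Q_j$ converges to $B$ in the Hausdorff distance.

\emph{Step 3: $Q_j$ is a graph.} Near interior points of $B$ we can apply (C).
Let $\theta\in S$. There are points $\theta_j\in K_j\cap D_j$ which tend to
$\theta$. Otherwise infinitely many $Q_j$ would be stationary in a fixed ball
about $\theta$, and so would their limit $B$, which is false. For fixed
$\rho>0$,
\[
\limsup\|Q_j\|(B_\rho(\theta_j))\le\Vol(B\cap B_\rho(\theta))
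\le\tfrac12\,\omega\rho^{k+1}.
\]
After dilation by $1/\rho$ about $\theta_j$, the submanifold $K_j$ is locally a
graph with $\calC^{1,1/2}$ norm $\calO(\rho^{1/2})$. So (D) applies at
$\theta_j$, at a fixed small scale $\rho$, for all large $j$.

Cover $B$ by finitely many of the neighbourhoods given by (C) and (D). We find
that $D_j$ is a compact submanifold with boundary $K_j$, with uniform local
$\calC^{1,\beta_0}$ bounds. Since $D_j\to B$, the Arzel\`a--Ascoli theorem shows
that the tangent planes of $D_j$ converge uniformly to $\RR^{k+1}$.

The projection $\pi:D_j\to\RR^{k+1}$ is therefore an immersion. It maps $K_j$
bijectively onto the boundary of the open star-shaped domain $\Omega_j$ with
radial function $1+\phi_j$. The number of preimages of a point is constant on
each of the two components of $\RR^{k+1}\setminus\del\Omega_j$. It is $0$ on the
unbounded one, and it is $1$ on $\Omega_j$ by (C) applied at the origin. No
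interior point of $D_j$ is mapped to $\del\Omega_j$, because $\pi$ is open at
such points. So $D_j$ is the graph of a map
$\tilde w_j:\overline\Omega_j\to\RR^{m-k}$, which is bounded in
$\calC^{1,\beta_0}$ and tends to $0$ in $\calC^1$. The multiplicity of $Q_j$ is
constant by the constancy theorem, and equals $1$ because $\MM(Q_j)\to\omega$.
This proves (i), for any $\beta<\min(\beta_0,\frac12)$.

\emph{Step 4: uniqueness.} Suppose that (ii) fails for infinitely many $j$, with
varifolds $Q_j'$. By Lemma~\ref{conf} and (A), a subsequence of the $Q_j'$
converges in the same charts, and Steps 2 and 3 apply to it. So $Q_j'$ is the
graph of $\tilde w_j+\eta_j$, where $\eta_j\to0$ in
$\calC^1(\overline\Omega_j)$ and $\eta_j=0$ on $\del\Omega_j$. Let $a_j(s)$ be
the $g_j$-volume of the graph of $\tilde w_j+s\eta_j$. Both $Q_j$ and $Q_j'$ are
stationary away from $K_j$, and $\eta_j\in W^{1,2}_0(\Omega_j)$, so
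$a_j'(0)=a_j'(1)=0$.

The volume integrand of $g_j$, as a function of $(x,w,Dw)$, converges in
$\calC^2_{\rm loc}$ to $\sqrt{\det(I+Dw^TDw)}=1+\frac12|Dw|^2+\calO(|Dw|^4)$.
Hence, for $0\le s\le1$,
\[
a_j''(s)\ge\frac12\int_{\Omega_j}|D\eta_j|^2-o(1)\int_{\Omega_j}|\eta_j|^2 .
\]
By the Poincar\'e inequality, $\eta_j=0$ for large $j$. This contradiction
proves (ii).

\emph{Step 5: higher regularity.} The map $\tilde w_j$ is a $\calC^{1,\beta}$
weak solution of the minimal surface system of $g_j$, which is strongly elliptic
since $D\tilde w_j$ is small. So $\tilde w_j$ is smooth in $\Omega_j$. Apply the
divergence theorem over $s\Omega_j$ and let $s\uparrow1$. This gives
$\delta Q_j(X)=-\int_{K_j}g_j(n_j,X)$, where $n_j$ is the inward conormal. In
the CMC case, then, $H_{K_j}=k\,n_j$ holds weakly. We regard this as a
quasilinear strongly elliptic system in divergence form for $(\phi_j,\psi_j)$ on
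$S$, with right hand side given by $n_j$.

Suppose that $u_j$ is bounded in $\calC^{\ell,\beta}$ for some $\ell\ge1$. Then
$n_j$ is bounded in $\calC^{\ell-1,\beta}$. By Schauder theory for elliptic
systems \cite[Chapter~6]{Mor}, $(\phi_j,\psi_j)$ is bounded in
$\calC^{\ell+1,\beta}$. The same theory, applied to the Dirichlet problem on
$\Omega_j$, then bounds $\tilde w_j$ in $\calC^{\ell+1,\beta}$. By induction
$u_j$ is bounded in every $\calC^\ell$, and (iii) follows from (i) by
interpolation.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{T1}]
We first prove the following claim.
\begin{itemize}
\item[$(*)$] If CMC pairs $(K_j,Q_j)$ with mean curvature $k/\e_j$ satisfy
\eqref{hyp}, then along a subsequence
$(K_j,Q_j)=(K_{\e_j}(\Pi_j),Q_{\e_j}(\Pi_j))$, where $\Pi_j$ is a critical point
of $\Psi_{\e_j}$.
\end{itemize}
Take $b_j$ from Proposition~\ref{reg} and $\xi_j$ from Lemma~\ref{center}, and
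put $b_j'=b_j^{\xi_j}$. By \eqref{trans}, the transition maps tend smoothly to
the identity. So in the chart $(\e_j,b_j')$ we have $Q_j=Q_{u_j'}$, where
$u_j'\to0$ in $\calC^\infty$ and now $u_j'\in\calX_0$. Since the pair is CMC,
$\calN(\e_j,b_j',u_j')=0$. The uniqueness in Proposition~\ref{red} gives
$u_j'=u(\e_j,b_j')$, and $\Pi_j=\Pi(b_j')$ is critical by
Proposition~\ref{crit}. This proves $(*)$.

Two disjoint copies of $(S,B)$ show that $\Theta\le2$. If $\Theta\le1$, there
are CMC pairs in $\RR^{m+1}$ with $h=k$, none congruent to $(S,B)$, such that
$\limsup\MM(K_j)\le\sigma$. Dilate them by factors $\e_j\to0$ so small that they
fit in a coordinate ball of a fixed flat torus and satisfy \eqref{hyp}. In a
flat torus $u(\e,b)=0$, so $(*)$ says that infinitely many of these pairs are
round. This contradiction shows that $\Theta>1$.

Now let $1<\Lambda<\Theta$. For small $\e$, Proposition~\ref{crit} and
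Lemma~\ref{exp} show that the map in (ii) takes values in $\calS(\e,\Lambda)$,
and it is injective by Lemma~\ref{inj}. Consider any sequence of pairs in
$\calS(\e_j,\Lambda)$ with $\e_j\to0$. By Lemma~\ref{blow}, a subsequence
converges after rescaling to a CMC pair in $\RR^{m+1}$ with $h=k$ and
$\MM(K)\le\Lambda\sigma<\Theta\sigma$. This limit is congruent to $(S,B)$, so
the subsequence satisfies \eqref{hyp}. By $(*)$ and
Proposition~\ref{reg}~(iii), a further subsequence consists of smooth pairs in
the image of our map. Hence there is no sequence of counterexamples to
surjectivity or to smoothness with $\e_j\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Part (i) follows from $\|\Psi_\e-\calR_{k+1}\|_{\calC^1}\le C\e^2$. For (ii),
apply the implicit function theorem to $d\Psi_\e=0$ at $(0,\Pi_0)$. It gives a
locally unique branch $\Pi(\e)$, which is smooth and even in $\e$. The first
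assertion of (iii) is the Lusternik--Schnirelmann theorem for $\Psi_\e$, and the
second follows from (i) and (ii).
\end{proof}

\section{The isoperimetric problem}

To apply Theorem~\ref{T1} to an isoperimetric cycle, we must show that the cycle
and its filling form a CMC pair. We first replace the constraint by a quotient,
whose minimizers are admissible with nearly the optimal constant.
Proposition~\ref{reg} then makes the filling unique, and the equation follows.

\subsection{The filling volume}

\begin{lemma}\label{fill}
Let $T\ne0$ be an integral $k$-boundary and $Z$ a filling of least mass. Let $X$
be a smooth vector field with flow $\varphi_s$, and put
$T_s=(\varphi_s)_\#T$. Then
\begin{equation}\label{lip}
|\Fill(T_s)-\Fill(T)|\le|s|\int|X|\,d\|T\|+\calO(s^2),
\end{equation}
and $|\delta Z(X)|\le\int|X|\,d\|T\|$. If all fillings of $T$ of least mass have
the same associated varifold, then $s\mapsto\Fill(T_s)$ is differentiable at
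$0$, with derivative $\delta Z(X)$.
\end{lemma}

This is proved in Appendix 1.

\begin{lemma}\label{mini}
For small $\e$ and every $\Pi\in G$, the oriented ball $Q_\e(\Pi)$ is the only
filling of least mass of its boundary. Consequently, for small $r$,
\begin{equation}\label{upper}
I_k(\omega r^{k+1})\le\sigma r^k\Big(1-\frac{\max_G\calR_{k+1}}{2(k+1)(k+3)}\,r^2
+Cr^4\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a filling of $K_\e(\Pi)$ of least mass, so that
$\MM(Z)\le\Vol(Q_\e(\Pi))\le v_0$. By Proposition~\ref{red} and \eqref{metric},
$K_\e(\Pi)$ has $|H|\le k/\e+C\e$. Write this bound as $k/\e'$. Both
$(K_\e(\Pi),Q_\e(\Pi))$ and, by Lemma~\ref{fill}, $(K_\e(\Pi),Z)$ are
$k/\e'$-admissible. Also $(\e')^{-k}\Vol(K_\e(\Pi))\to\sigma$ as $\e\to0$,
uniformly in $\Pi$. Proposition~\ref{reg}~(ii), applied to a sequence of
supposed counterexamples, shows that $Z=Q_\e(\Pi)$ as varifolds for small $\e$.
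By the constancy theorem they agree as currents.

Now let $\Pi$ maximize $\calR_{k+1}$, and choose $\e$ by continuity so that
$\Vol(Q_\e(\Pi))=\omega r^{k+1}$. Then \eqref{area} gives \eqref{upper}.
\end{proof}

\subsection{The minimizers}

\begin{proof}[Proof of Theorem~\ref{T2}]
For an integral $k$-boundary $T\neq0$, define $\varrho(T)>0$ by
$\Fill(T)=\omega\varrho(T)^{k+1}$. For small $r>0$ consider
\[
\Phi_r(T)=\frac{\MM(T)}{\min\{\varrho(T),r\}^{\,k+r}} .
\]
The exponent exceeds the scale invariant value $k$ by $r$. This excess tends to
zero, but it dominates the curvature errors, which are $\calO(r^2)$.

\emph{Step 1: $\Phi_r$ has a minimizer.} A minimizing sequence has bounded mass.
By (E), $\MM(T)\ge c\,\varrho(T)^k$ when $\varrho(T)\le r$, and then
$\Phi_r(T)\ge c\,\varrho(T)^{-r}$. So $\varrho$ is bounded away from $0$ along
the sequence. Now (E) and the continuity of $\Fill$ give a minimizer.

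Let $T$ be any minimizer, $Z$ any filling of $T$ of least mass, and
$t=\min\{\varrho(T),r\}$. Comparing $T$ with cycles for which $\varrho=t$, and
using \eqref{upper}, we get
\begin{equation}\label{mass}
\MM(T)\le I_k(\omega t^{k+1})\le\sigma t^k(1+Ct^2).
\end{equation}
By (E), $\MM(Z)\le Ct^{k+1}\le v_0$.

\emph{Step 2: the filling is unique.} With the notation of Lemma~\ref{fill}, the
inequality $\Phi_r(T_s)\ge\Phi_r(T)$ and \eqref{lip} give
\[
\MM(T_s)\ge\MM(T)\Big(1-\frac{|s|}{\omega t^{k+1}}\int|X|\,d\|T\|
-\calO(s^2)\Big)^{\frac{k+r}{k+1}} .
\]
Let $s\to0$ from both sides and use \eqref{mass}. We obtain
\[
|\delta T(X)|\le\frac{(k+r)\,\MM(T)}{\sigma t^{k+1}}\int|X|\,d\|T\|
\le\frac{(k+r)(1+Ct^2)}{t}\int|X|\,d\|T\| .
\]
Together with Lemma~\ref{fill}, this shows that $(T,Z)$ is $k/\e'$-admissible
with $\e'=t(1+\calO(r))$. By \eqref{mass}, the hypotheses \eqref{hyp} hold along
any sequence of minimizers with $r\to0$. Proposition~\ref{reg} therefore gives
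the following, for all minimizers once $r$ is small:
\begin{itemize}
\item $T$ and $Z$ are supported in a ball $B_{2t}(p)$;
\item $\MM(T)=(1+o(1))\,\sigma t^k$ as $r\to0$;
\item all fillings of $T$ of least mass have the same varifold.
\end{itemize}
By Lemma~\ref{fill}, $\Fill(T_s)$ has derivative $\delta Z(X)$ at $s=0$, for
every $X$.

\emph{Step 3: $\varrho(T)=r$.} Take $X=Y_p$. By \eqref{div},
\begin{equation}\label{dil}
\delta T(Y_p)=(k+\calO(r^2))\,\MM(T),\qquad
\delta Z(Y_p)=(k+1+\calO(r^2))\Fill(T).
\end{equation}
If $\varrho(T)>r$, the derivative of $\log\Phi_r(T_s)$ at $s=0$ is
$k+\calO(r^2)$. If $\varrho(T)<r$, it is $k-(k+r)+\calO(r^2)=-r+\calO(r^2)$.
Neither vanishes for small $r$. Hence $\varrho(T)=r$, that is, $\Fill(T)=v$.

On the cycles with $\Fill=v$, the functional $\Phi_r$ is a constant multiple of
the mass. So $I_k(v)$ is attained, and the cycles which attain it are precisely
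the minimizers of $\Phi_r$.

\emph{Step 4: the equation.} If $\delta Z(X)=0$, then $\varrho(T_s)=r+o(s)$, and
minimality forces $\delta T(X)=0$. Hence $\delta T=h\,\delta Z$ for some
constant $h$. By \eqref{dil} and Step 2, $h=k/\e$ with $\e=(1+o(1))\,r$. So for
any fixed $\Lambda\in(1,\Theta)$ and small $r$, the pair $(T,Z)$ belongs to
$\calS(\e,\Lambda)$. By Theorem~\ref{T1} it equals $(K_\e(\Pi),Q_\e(\Pi))$ for a
critical point $\Pi$ of $\Psi_\e$. By the constancy theorem, the cycle $T$ is
this sphere with one of its two orientations, and Lemma~\ref{mini} identifies
its filling.

\emph{Step 5: location and uniqueness.} Since $\Vol(Q_\e(\Pi))=v$,
Lemma~\ref{exp} gives $|\e-r|\le Cr^3$ and shows that $I_k(v)$ equals the right
side of \eqref{area}. Comparison with \eqref{upper} yields
$\calR_{k+1}(\Pi)\ge\max_G\calR_{k+1}-Cr^2$, and \eqref{profile} follows.

Suppose finally that the maximum is attained only at $\Pi_0$ and is
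nondegenerate. Then $\Pi\to\Pi_0$ as $r\to0$, so $\Pi$ is the point $\Pi(\e)$ of
the branch found in the proof of Corollary~\ref{C1}. By Lemma~\ref{exp}, along
this branch $r$ is a smooth function of $\e$ with derivative $1$ at $0$. So $v$
determines $\e$, and hence determines $T$ up to sign.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
(i) The model profile has the expansion
\[
J_\kappa(\omega r^{k+1})=\sigma r^k\Big(1-\frac{k\kappa}{2(k+3)}\,r^2
+\calO(r^4)\Big).
\]
Compare this with \eqref{profile}, and recall from (E) that a cycle of small
mass has small filling volume.

(ii) The metric $g_{\e,b}$ does not depend on $b$, so $u(\e,b)$ is
$\Gamma$-invariant. Thus $\phi$ is constant and $w=0$, and $Q_\e(\Pi)$ is a
totally geodesic round ball. All such balls of a given small volume have the
same boundary area, and they are minimizing by Lemma~\ref{mini}.

(iii) Let $J$ be the complex structure and $P$ the orthogonal projection onto
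$\Pi$. From $\sec(E_i,E_j)=1+3g(JE_i,E_j)^2$ we get
\[
\calR_{k+1}(\Pi)=(k+1)(k+3)-3\,|(1-P)JP|^2 .
\]
So in a fibre $G_p$ the maximum set is the manifold $G_p^J$ of complex planes.
If $\Pi$ is the graph of $A:\Pi_0\to\Pi_0^\perp$ with $\Pi_0\in G_p^J$, then
$|(1-P)JP|^2=|JA-AJ|^2+\calO(|A|^3)$. Hence the Hessian of
$\calR_{k+1}|_{G_p}$ is negative definite in the directions normal to $G_p^J$.

The function $\Psi_\e|_{G_p}$ is invariant under the isotropy group $U(q)$. The
manifold $G_p^J$ is the fixed set of the circle $e^{sJ}$, so along $G_p^J$ the
gradient of this function is tangent to $G_p^J$. But $G_p^J$ is also a single
$U(q)$-orbit, so the gradient vanishes there. For small $\e$, $\Psi_\e$ is
strictly concave along the geodesics normal to $G_p^J$, up to a fixed length.
Therefore $\Psi_\e|_{G_p}$ has no other critical points in a fixed neighbourhood
of $G_p^J$.

By Theorem~\ref{T2}, the plane of a small minimizer is thus complex. In a
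unitary frame adapted to this plane, $u(\e,b)$ is invariant under
$U(d)\times U(q-d)$. So again $\phi$ is constant and $w=0$, and $Q_\e(\Pi)$ is a
geodesic ball in a linear $\CP^d$. All such balls of radius $\rho$ are
congruent. They have volume $\omega\sin^{k+1}\rho$ and boundary area
$\sigma\sin^k\rho\cos\rho$, which gives the formula with $r=\sin\rho$.
\end{proof}

\section{Appendix 1}

\noindent{\bf First variation of the filling volume.} We prove
Lemma~\ref{fill}. The first two assertions are standard, see \cite{Alm,MS}. The
third is the usual envelope argument for differentiating a minimum; compare the
remarks after \cite[Proposition~2.2]{MS}.

The current swept out by $T$ under the flow up to time $s$ has boundary $T_s-T$
and mass at most $|s|\int|X|\,d\|T\|+\calO(s^2)$. This gives \eqref{lip}. Next,
\begin{equation}\label{up}
\Fill(T_s)\le\MM((\varphi_s)_\#Z)=\Fill(T)+s\,\delta Z(X)+\calO(s^2).
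\end{equation}
Combining this with \eqref{lip}, for both signs of $s$, bounds $\delta Z(X)$ as
stated.

For the last assertion, let $Z_s$ be the image under $\varphi_{-s}$ of a filling
of $T_s$ of least mass. Then $\del Z_s=T$ and $\MM(Z_s)\to\Fill(T)$ as $s\to0$.
By (E), any sequence $s\to0$ has a subsequence along which $Z_s$ converges to a
filling of $T$ of least mass, and the masses converge. By Reshetnyak's
continuity theorem \cite[Theorem~2.39]{AFP}, weak convergence of integral
currents together with convergence of their masses implies convergence of the
associated varifolds. Under our hypothesis, therefore,
$\delta Z_s(X)\to\delta Z(X)$. Since $\MM(Z_s)\ge\Fill(T)$,
\[
\Fill(T_s)=\MM(Z_s)+s\,\delta Z_s(X)+\calO(s^2)
\ge\Fill(T)+s\,\delta Z(X)+o(s).
\]
Together with \eqref{up}, this completes the proof. \qed

\section{Appendix 2}

\noindent{\bf Expansion of the energy.} We prove Lemma~\ref{exp}; the expansion
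\eqref{E0} below is also in \cite{MPZ}. The function $\calE$ is smooth, and it
is even in $\e$ by \eqref{metric}, since $\Pi(-b)=\Pi(b)$. Both $u(\e,b)$ and
$D_uE(\e,b,0)$ are $\calO(\e^2)$, so
\[
\calE(\e,\Pi)=E(\e,b,0)+\calO(\e^4).
\]

Let $R_{ijl\ell}$ be the components of the curvature tensor in the frame $b$,
with the sign for which $R_{ijij}$ is a sectional curvature. Then
\[
(g_{\e,b})_{ij}=\delta_{ij}-\frac{\e^2}3\sum_{l,\ell}R_{ilj\ell}\,z^lz^\ell
+\calO(\e^3).
\]
The volume density induced on $\RR^{k+1}$ is therefore
$1-\frac{\e^2}6\,\mathfrak r(x)+\calO(\e^3)$, where
$\mathfrak r(x)=\sum_{i,l,\ell\le k+1}R_{ili\ell}\,x^lx^\ell$. By the Gauss
lemma, the density induced on $S$ is the same. The quadratic form $\mathfrak r$
has trace $\calR_{k+1}(\Pi)$, so
\[
\int_S\mathfrak r=\omega\,\calR_{k+1}(\Pi),\qquad
\int_B\mathfrak r=\frac{\omega}{k+3}\,\calR_{k+1}(\Pi).
\]
It follows that
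\begin{equation}\label{E0}
\calE(\e,\Pi)=\omega\Big(1-\frac{\e^2}{2(k+3)}\,\calR_{k+1}(\Pi)\Big)
+\calO(\e^3).
\end{equation}
As $\calE$ is smooth and even in $\e$, this proves the assertions about
$\Psi_\e$.

Next, $\omega(r/\e)^{k+1}=\Vol_{g_{\e,b}}(Q_{u(\e,b)})$ is smooth and equal to
$\omega+\calO(\e^2)$. Put $\mu=\e/r=1+\calO(r^2)$. By \eqref{Psi},
\begin{align*}
\Vol(K_\e(\Pi))&=\frac k\e\,\omega r^{k+1}+\e^k\calE(\e,\Pi)\\
&=\omega r^k\Big(\frac k\mu+\mu^k-\frac{r^2}{2(k+3)}\,\calR_{k+1}(\Pi)
+\calO(r^4)\Big).
\end{align*}
Since $k/\mu+\mu^k=k+1+\calO((\mu-1)^2)$, this is \eqref{area}. \qed

\section{Problems}

What is the value of $\Theta$? A closed minimal $k$-dimensional submanifold of
the unit sphere, together with the cone over it, is a CMC pair with $h=k$;
compare \cite[\S2]{MS}. The Clifford torus thus gives $\Theta\le\pi/2$ when
$k=2$ and $m\ge3$. Is this an equality?

\medskip

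In contrast with Alexandrov's theorem for hypersurfaces, the volume bound in
Theorem~\ref{T1} cannot be replaced by the assumption that $K$ and $Q$ are
smooth, connected and embedded. Let $s_0>0$ solve $2\coth2s_0=3\tanh3s_0$, and
consider
\[
f(s,\vartheta)=\big(3\cosh(2s)\,e^{2i\vartheta},\
2\sinh(3s)\,e^{3i\vartheta}\big)\in\mathbb C^2,\qquad|s|\le s_0 .
\]
With other exponents, this formula gives the free boundary surfaces of
\cite{FS}. The map $f$ is a conformal harmonic immersion of a cylinder, and it
identifies only $(s,\vartheta)$ with $(-s,\vartheta+\pi)$. Its image is
therefore an embedded minimal M\"obius band. On $s=s_0$ the speed
$|f_\vartheta|$ is constant and
$f_{\vartheta\vartheta}=-2\coth(2s_0)\,f_s$, so \eqref{cmc} holds with $h>0$.
The boundary is a closed embedded CMC curve in $\RR^4$ which is not planar. Do
small copies of it persist in a general $4$-manifold, and which curvature
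function locates them?

\medskip

Theorem~\ref{T2} settles the regularity question of \cite{MS} only for small
filling volume. For larger volumes a minimizer might have several fillings of
least mass. What equation does it then satisfy, and how large can its singular
set be?

\end{document}
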